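# Entangled Codewords Increase the Reliability Function of the Depolarizing Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a lower bound on the zero-rate reliability function for unassisted classical communication over a memoryless quantum channel. The bound has two ingredients: (i) every product codeword is replaced by an entangled one, which is squeezed in a separate direction for each competitor, and (ii) the overlap of two output states is bounded by expectations of product operators, which are estimated by a shift of contour. We use the bound to show that product codewords, although they achieve the capacity of the depolarizing channel $\rho\mapsto\lambda\rho+(1-\lambda)I/d$, do not achieve its reliability function. For qubits, entangled codewords are strictly better than all separable ones at low rates, for every $0<\lambda\le 4/5$. In every dimension the same holds for all small $\lambda>0$, where the channel is entanglement breaking. We also prove a converse for arbitrary entangled codewords. It shows that the zero-rate gain is of exact order $\lambda^4$ as $\lambda\to0$, and it determines the zero-rate reliability through third order.

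## I. Introduction

At rates below capacity, the error probability of the best codes for a memoryless channel decays exponentially with the block length. The reliability function gives the best exponent at each rate. Over a quantum channel the encoder may entangle the inputs of different channel uses, and a basic question is when this helps.

Entanglement can increase the capacity of some channels [1]. The depolarizing channel is the standard example where it does not. King [2] proved that product codewords achieve its capacity. König and Wehner [3] proved that the strong converse holds at the same rate for entangled codewords. Earlier, Bennett, Fuchs and Smolin [4] had found channels for which entangling two uses lowers the error probability of one bit, and had reported numerically that the depolarizing channel is not among them.

For classical-quantum channels, whose codewords are product states by definition, the reliability function is known at high rates [5]–[7] and at zero rate [5], [8], [9]. The zero-rate result extends the classical theorem of Shannon, Gallager and Berlekamp [10]. These converses do not apply to entangled codewords. To our knowledge, it has remained open whether product codewords attain the reliability function of the depolarizing channel.

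In this paper we show that they do not. The best product code at zero rate uses an orthonormal basis, so it is a classical code. We use non-orthogonal letters instead, which by itself is a loss. However, part of the fluctuation of the decoder's statistic is then quantum uncertainty in the *input*, and the encoder can suppress that part by squeezing. The gain outweighs the loss. Spin squeezing [11] is known to give constant-factor gains in noisy estimation of a parameter [12]. Here a codeword must be squeezed against all of its competitors at once, and the gain must survive on the scale of large deviations.

Section II states the problem and Section III reviews the relevant bounds. Section IV presents the results. The main bound is proved in Section V, and Section VI lists what remains open. The other proofs are in the appendix.

## II. A Formal Statement of the Problem

Let $\mathcal N$ be a quantum channel with input space $\mathbb C^d$ and a finite-dimensional output space, and let $\mathcal N^*$ be its adjoint. An $(n,M)$ code consists of states $\rho_1,\dots,\rho_M$ on $(\mathbb C^d)^{\otimes n}$ and a measurement $\{T_m\}$ on the $n$ outputs. Its error probability is
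$$P_e=\max_m \operatorname{Tr}\big[\mathcal N^{\otimes n}(\rho_m)(I-T_m)\big].$$
There is no feedback and no shared entanglement. Let $P_e^*(n,M)$ be the least error probability of an $(n,M)$ code. The reliability function and its zero-rate value are
$$E(R)=\liminf_{n\to\infty}-\tfrac1n\log P_e^*(n,\lceil e^{nR}\rceil),\qquad E(0^+)=\lim_{R\downarrow0}E(R).$$
Logarithms are natural. All our results also hold with $\limsup$ in place of $\liminf$.

We define $E_{\rm sep}(R)$ and $E_{\rm sep}(0^+)$ in the same way, with every codeword required to be separable, that is, a mixture of $n$-fold product states. The decoder is unrestricted in both cases. The question is whether $E=E_{\rm sep}$ for the depolarizing channel
$$\mathcal D(\rho)=\lambda\rho+(1-\lambda)\operatorname{Tr}(\rho)\,I/d,\qquad 0<\lambda<1 .$$
This channel is entanglement breaking for $\lambda\le1/(d+1)$.

For states $\omega,\omega'$ we write $Q(\omega,\omega')=\operatorname{Tr}\sqrt\omega\sqrt{\omega'}$. We also set
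$$\mu=\frac{1-\lambda}{d},\qquad \kappa=\big(\sqrt{\lambda+\mu}-\sqrt\mu\big)^2,\qquad \delta=-\log(1-\kappa).$$
A pure state $\Pi$ satisfies $\sqrt{\mathcal D(\Pi)}=\sqrt\mu\,I+\sqrt\kappa\,\Pi$. Hence, for pure states $\Pi,\Pi'$,
$$Q\big(\mathcal D(\Pi),\mathcal D(\Pi')\big)=1-\kappa(1-\operatorname{Tr}\Pi\Pi').\tag{1}$$
The identity $\kappa\,(2\lambda+4\mu-\kappa)=\lambda^2$ gives
$$\delta=\kappa+O(\lambda^4)=\frac d4\lambda^2-\frac{d(d-2)}8\lambda^3+O(\lambda^4).\tag{2}$$
In expansions in $\lambda$, the implied constants depend only on $d$.

## III. Previous Bounds and Related Results

Define
$$E_x(\mathcal N)=\sup\ \sum_{x,y}P(x)P(y)\big[-\log Q(\mathcal N(\rho_x),\mathcal N(\rho_y))\big],$$
where the supremum is over finite input ensembles $\{P(x),\rho_x\}$. Holevo's expurgated bound [9, Sec. III] states that, as $R\downarrow0$, products of the states of any such ensemble achieve this sum as an exponent. Applying it to single uses and to blocks of uses gives
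$$E_{\rm sep}(0^+)\ge E_x(\mathcal N),\qquad E(0^+)\ge\sup_n\tfrac1nE_x(\mathcal N^{\otimes n}).\tag{3}$$
Dalai [5] proved that the expurgated bound is tight at zero rate for classical-quantum channels. Holevo [9] also raised the problem of additivity under entangled inputs for the closely related cutoff rate.

For the depolarizing channel, an orthonormal basis with the uniform distribution gives $E_x(\mathcal D)\ge(1-1/d)\delta$, by (1). We know of no larger previous lower bound on $E(0^+)$.

Gains in error exponents are known in other settings. There are specially constructed channels for which entangled inputs activate the zero-error capacity [13], [14]. This cannot happen for $\mathcal D$, since every output of $\mathcal D^{\otimes n}$ has full rank. Girardi et al. [15] studied the zero-rate exponent with non-signalling assistance. Cheng and Berta [16] recently proved superadditivity of the entanglement-assisted random coding exponent. Both works concern resources shared by the encoder and the decoder, which are absent here.

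## IV. Main Results

Section IV-A presents a lower bound for general channels. Section IV-B compares it with separable codes on the depolarizing channel, and Section IV-C gives a converse for entangled codes.

### A. The Main Theorem

The bound depends on the following data, which may be chosen freely:

- a finite set $\mathcal X$, a distribution $P$ on $\mathcal X$ with rational values, and unit vectors $a_x\in\mathbb C^d$, with $\Pi_x=|a_x\rangle\langle a_x|$;
- vectors $v_{xy}\perp a_x$, for $x,y\in\mathcal X$, such that $\sum_yP(y)v_{xy}=0$ for every $x$;
- positive definite operators $B_{xy}$ on the output space, for $x,y\in\mathcal X$.

For $t\in\mathbb R$ let
$$L_{xy}(t)=B_{xy}^{-1/2+\mathrm it}\,B_{yx}\,B_{xy}^{-1/2-\mathrm it},\qquad A_{xy}(t)=\mathcal N^*(L_{xy}(t)),$$
$$u_{xy}=a_x-v_{xy},\qquad f_{xy}(t)=\langle u_{xy}|A_{xy}(t)|u_{xy}\rangle>0 .$$
Let $X,Y,Y'$ be independent with law $P$, and define
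$$\gamma(t)=\max\left\{\mathbb E\frac{\langle v_{XY}|A_{XY}(t)|v_{XY}\rangle}{f_{XY}(t)},\ \mathbb E\frac{\langle v_{XY'}|A_{XY}(t)|v_{XY'}\rangle}{f_{XY}(t)}\right\},\tag{4}$$
$$j(t)=\mathbb E\,\frac{\operatorname{Im}\langle u_{XY}|A_{XY}(t)|v_{XY}\rangle}{f_{XY}(t)} .$$

**Theorem 1.** *For every channel $\mathcal N$, every choice of the above data and every $\beta>\sup_t\gamma(t)$,*
$$E(0^+)\ \ge\ \sup_n\tfrac1nE_x(\mathcal N^{\otimes n})\ \ge\ \Gamma\triangleq\inf_{t\in\mathbb R}\left\{-\mathbb E\log f_{XY}(t)-\beta-\frac{j(t)^2}{\beta-\gamma(t)}\right\}.\tag{5}$$

When the outputs have full rank, the choice $v_{xy}=0$, $B_{xy}=\sqrt{\mathcal N(\Pi_x)}$ and $\beta\downarrow0$ recovers Holevo's single-letter bound. Theorem 1 is proved in Section V.

**Proof Outline:** We start from $M$ product codewords whose columns have empirical distribution $P^M$. Each competitor of a codeword defines, through the vectors $v_{xy}$, a direction in which that codeword can be deformed. The new codeword is a Gaussian superposition of the deformations in all $M-1$ directions.

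By concavity, the overlap $Q$ of two outputs is bounded by expectations of product operators. To estimate these for a given pair, we shift the contour of the one integration variable that belongs to the competitor. This replaces $a_x$ by $u_{xy}$, at a cost of $\beta$ in the exponent. The other directions are uncorrelated with the shifted one, so they contribute only a factor that does not depend on $n$.

### B. A Comparison to Separable Codes

From here on, $E$ and $E_{\rm sep}$ refer to $\mathcal D$, except in Section V. The benchmark is the following.

**Proposition 1.** *For all $d\ge2$ and $0<\lambda<1$,*
$$E_{\rm sep}(0^+)=E_x(\mathcal D)=(1-1/d)\,\delta .$$

For product codewords over a fixed finite set of letters, the converse part follows from [5]. Appendix A gives a short proof for all separable codewords.

**Theorem 2.**

*(a) For $d=2$ and every $0<\lambda\le4/5$,*
$$E(0^+)\ \ge\ E_{\rm sep}(0^+)+\frac{\lambda^4}{240}.$$

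*(b) For every $d\ge2$, as $\lambda\downarrow0$,*
$$E(0^+)\ \ge\ E_{\rm sep}(0^+)+\frac{\lambda^4}{16}-O(\lambda^{9/2}).$$

Theorem 2 is proved in Appendix B, by showing that $\Gamma$ in (5) satisfies these inequalities.

**Corollary 1.** *Suppose that $d=2$ and $0<\lambda\le4/5$, or that $d$ is arbitrary and $\lambda>0$ is sufficiently small. Then $E(R)>E_{\rm sep}(R)$ for all sufficiently small $R>0$. Moreover, $E_x(\mathcal D^{\otimes n})>nE_x(\mathcal D)$ for some $n$.*

*Proof.* For small $R$ we have $E(R)>E_{\rm sep}(0^+)\ge E_{\rm sep}(R)$. The second claim follows from (5), since $\Gamma>E_x(\mathcal D)$. ∎

### C. A Converse for Entangled Codewords

The order $\lambda^4$ in Theorem 2 is the true order of the gain.

**Theorem 3.** *For every $d\ge2$ there are constants $C_d$ and $\lambda_d>0$ such that, for $0<\lambda\le\lambda_d$,*
$$E(0^+)\le E_{\rm sep}(0^+)+C_d\lambda^4 .$$

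Theorem 3 is proved in Appendix C. Together with Theorem 2 and (2), it gives the following.

**Corollary 2.** *For every $d\ge2$, as $\lambda\downarrow0$,*
$$E(0^+)-E_{\rm sep}(0^+)=\Theta(\lambda^4),\qquad E(0^+)=\frac{d-1}4\lambda^2-\frac{(d-1)(d-2)}8\lambda^3+O(\lambda^4).$$

## V. Proof of Theorem 1

We first bound $Q$ by expressions that are linear in the states.

**Lemma 1.** *Let $B,B'$ be positive definite. Put $L(t)=B^{-1/2+\mathrm it}B'B^{-1/2-\mathrm it}$, and define $L'(t)$ by exchanging $B$ and $B'$. Then, for all states $\omega,\omega'$,*
$$Q(\omega,\omega')\le\tfrac12\sup_t\operatorname{Tr}\omega L(t)+\tfrac12\sup_t\operatorname{Tr}\omega'L'(t).$$

*Proof.* By Lieb's theorem [17], $Q$ is jointly concave on pairs of positive semidefinite operators. It is also homogeneous of degree one. Hence it is bounded above by its derivative at $(B^2,B'^2)$:
$$Q(\omega,\omega')\le\operatorname{Tr}\omega J+\operatorname{Tr}\omega'J',\qquad\text{where } BJ+JB=B',\quad B'J'+J'B'=B .$$
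In an eigenbasis of $B$, with eigenvalues $b_r$, we have $J_{rs}=B'_{rs}/(b_r+b_s)$. The Fourier identity $\int e^{\mathrm itz}\operatorname{sech}(\pi t)\,dt=\operatorname{sech}(z/2)$ gives
$$\frac1{b_r+b_s}=\frac1{2\sqrt{b_rb_s}}\int(b_r/b_s)^{\mathrm it}\operatorname{sech}(\pi t)\,dt .$$
Thus $J=\frac12\int L(t)\operatorname{sech}(\pi t)\,dt$, and similarly for $J'$. The lemma follows because $\operatorname{sech}(\pi t)$ is a probability density. ∎

Fix $M\ge2$. Since $P$ is rational, for infinitely many $n$ there is an $M\times n$ array $(x_{mi})$ whose columns have empirical distribution exactly $P^M$. For each $m$, let $k=(k_h)_{h\ne m}$ range over $\mathbb R^{M-1}$, and define
$$\psi_m=\int \phi(k)\,\bigotimes_{i=1}^n\Big(a_{x_{mi}}+\mathrm i\sum_{h\ne m}k_h\,v_{x_{mi}x_{hi}}\Big)\,dk,\qquad \phi(k)=\Big(\frac{n\beta}{2\pi}\Big)^{\frac{M-1}2}e^{-n\beta\sum_hk_h^2/2}.\tag{6}$$
Since $v_{xy}\perp a_x$, the inner product of $\psi_m$ with the unit vector $\bigotimes_ia_{x_{mi}}$ equals $1$. Hence $\|\psi_m\|\ge1$. Let $\omega_m$ be the output of $\mathcal N^{\otimes n}$ for the input $\psi_m/\|\psi_m\|$.

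Fix $\ell\ne m$ and $t\in\mathbb R$. Write $L_i,A_i,u_i,f_i$ for $L_{xy}(t),A_{xy}(t),u_{xy},f_{xy}(t)$ at $(x,y)=(x_{mi},x_{\ell i})$. Put
$$\mathbf A=\bigotimes_iA_i,\qquad w_i=\sum_{h\ne m}k_hv_{x_{mi}x_{hi}} .$$
The integrand in (6) is a Gaussian times a vector-valued polynomial. We may therefore replace $k_\ell$ by $k_\ell+\mathrm i$ without changing the integral. This multiplies $|\phi|$ by $e^{n\beta/2}$ and turns the $i$-th factor into $u_i+\mathrm iw_i$. By the triangle inequality,
$$\|\mathbf A^{1/2}\psi_m\|\le e^{n\beta/2}\int \phi(k)\prod_{i=1}^n\big\|A_i^{1/2}(u_i+\mathrm iw_i)\big\|\,dk .\tag{7}$$
Using $1+z\le e^z$, each factor satisfies
$$\big\|A_i^{1/2}(u_i+\mathrm iw_i)\big\|^2\le f_i\exp\left\{\frac{\langle w_i|A_i|w_i\rangle-2\operatorname{Im}\langle u_i|A_i|w_i\rangle}{f_i}\right\}.$$

An average over $i$ is an expectation over independent letters $X_1,\dots,X_M$ with law $P$. The quantities $A_i,u_i,f_i$ depend only on $(X_m,X_\ell)$. Given this pair, the vectors $v_{X_mX_h}$ with $h\notin\{m,\ell\}$ are independent and have mean zero. Consequently, in the average of the exponents:

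- the only linear term is $-2k_\ell\,j(t)$;
- all terms $k_hk_{h'}$ with $h\ne h'$ vanish;
- the coefficient of $k_\ell^2$ is the first entry of the maximum in (4), and the coefficient of every other $k_h^2$ is the second entry.

It follows that
$$\prod_i\big\|A_i^{1/2}(u_i+\mathrm iw_i)\big\|\le\exp\Big\{\frac n2\Big(\mathbb E\log f_{XY}(t)-2k_\ell\,j(t)+\gamma(t)\sum_hk_h^2\Big)\Big\}.$$
We substitute this in (7), evaluate the Gaussian integral and square the result:
$$\langle\psi_m|\mathbf A|\psi_m\rangle\le\Big(\frac\beta{\beta-\gamma(t)}\Big)^{M-1}\exp\Big\{n\Big(\mathbb E\log f_{XY}(t)+\beta+\frac{j(t)^2}{\beta-\gamma(t)}\Big)\Big\}.$$
Let $K=\beta/(\beta-\sup_t\gamma(t))$. Since $\|\psi_m\|\ge1$, for every $t$,
$$\operatorname{Tr}\Big[\omega_m\bigotimes_iL_i\Big]\le K^{M-1}e^{-n\Gamma}.$$
The same bound holds with $m$ and $\ell$ exchanged. Lemma 1, with $B=\bigotimes_iB_{x_{mi}x_{\ell i}}$ and $B'=\bigotimes_iB_{x_{\ell i}x_{mi}}$, now gives
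$$Q(\omega_m,\omega_\ell)\le K^{M-1}e^{-n\Gamma}\qquad\text{for all }m\ne\ell .$$
The uniform distribution on these $M$ inputs shows that
$$\frac1nE_x(\mathcal N^{\otimes n})\ge\Big(1-\frac1M\Big)\Big(\Gamma-\frac{(M-1)\log K}{n}\Big).$$
Letting $n\to\infty$ and then $M\to\infty$, and using (3), proves (5). ∎

## VI. Concluding Remarks

Separable codewords do not attain the reliability function of the depolarizing channel, even in a range where the channel destroys all entanglement. Thus additivity of the capacity does not carry over to the error exponent at low rates.

We have not determined the exact value of $E(0^+)$, or its coefficient of $\lambda^4$. We also do not know whether the gain persists at low noise, that is, for $4/5<\lambda<1$ when $d=2$. The endpoint $4/5$ was chosen to keep the estimates short. The limit $\lambda\to1$ is related to a further question: do classical messages stored in entangled states of $n$ qubits obey the binary Plotkin bound against adversarial errors?

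## Appendix

### A. Proof of Proposition 1

For output states $\omega,\omega'$ let
$$\varepsilon(\omega,\omega')=\min_{0\le T\le I}\big\{\operatorname{Tr}\omega T+\operatorname{Tr}\omega'(I-T)\big\}.$$
For input states $\rho,\rho'$ with single-site marginals $\rho^{(i)},\rho'^{(i)}$ let
$$\Delta(\rho,\rho')=\sum_{i=1}^n\big(1-\operatorname{Tr}\rho^{(i)}\rho'^{(i)}\big).$$
Both of our converses end with Plotkin's averaging argument, as in [10].

**Lemma 2.** *Let $\xi\ge0$. Suppose that, uniformly over $\rho,\rho'$ in some class of input states,*
$$-\log\varepsilon\big(\mathcal D^{\otimes n}(\rho),\mathcal D^{\otimes n}(\rho')\big)\le\delta\,\Delta(\rho,\rho')+\xi n+o(n).\tag{8}$$
*Then, at every positive rate, codes with codewords in this class have exponent at most $(1-1/d)\delta+\xi$.*

*Proof.* Let $\bar\rho$ be the average codeword. Then
$$\sum_{m,\ell}\Delta(\rho_m,\rho_\ell)=M^2\sum_i\big(1-\operatorname{Tr}(\bar\rho^{(i)})^2\big)\le M^2n(1-1/d).$$
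The diagonal terms are nonnegative, so some pair $m\ne\ell$ has $\Delta(\rho_m,\rho_\ell)\le\frac M{M-1}(1-1/d)n$. For the outputs of this pair, the test $T=I-T_m$ shows that $\varepsilon\le2P_e$. The claim follows from (8), since $M\to\infty$. ∎

We use the Nussbaum–Szkoła bound [18]. It states that if $\omega$ and $\omega'$ have eigenvalues $s_r,s'_k$ and orthonormal eigenvectors $e_r,e'_k$, then
$$\varepsilon(\omega,\omega')\ge\tfrac12\sum_{r,k}\min\{s_r,s'_k\}\,|\langle e_r|e'_k\rangle|^2 .$$
For full-rank states the right-hand side equals $\frac12Q(\omega,\omega')\,\mathbb Ee^{-|S|/2}$. Here $S=\log(s_r/s'_k)$, and $(r,k)$ has probability $\sqrt{s_rs'_k}\,|\langle e_r|e'_k\rangle|^2/Q(\omega,\omega')$.

Take pure product inputs $\bigotimes_i\Pi_i$ and $\bigotimes_i\Pi_i'$, and use product eigenbases. Then $S$ is a sum of $n$ independent terms with values in $\{0,\pm h\}$, where $h=\log\frac{\lambda+\mu}\mu$. At position $i$, the values $h$ and $-h$ both have unnormalized weight $\sqrt{\mu(\lambda+\mu)}\,(1-\operatorname{Tr}\Pi_i\Pi'_i)$. So each term has mean zero, and $\mathbb E|S|\le h\sqrt n$. By Jensen's inequality, (1), and the bound $1-\kappa s\ge e^{-\delta s}$ for $s\in[0,1]$,
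$$\varepsilon\ge\tfrac12\exp\Big\{-\tfrac12h\sqrt n-\delta\sum_i(1-\operatorname{Tr}\Pi_i\Pi'_i)\Big\}.$$

For separable $\rho,\rho'$, draw a pure product component of each, independently. The function $\varepsilon$ is jointly concave, and the sum in the exponent has mean $\Delta(\rho,\rho')$. A second use of Jensen's inequality gives (8) with $\xi=0$. Hence, by Lemma 2 and (3),
$$(1-1/d)\delta\le E_x(\mathcal D)\le E_{\rm sep}(0^+)\le(1-1/d)\delta .\qquad ∎$$

### B. Proof of Theorem 2

**The ensemble.** Fix a two-dimensional subspace $\mathcal S\subseteq\mathbb C^d$, with projector $I_{\mathcal S}$. The letters are the six Pauli eigenstates in $\mathcal S$, each with probability $1/(3d)$, and the vectors of an orthonormal basis of $\mathcal S^\perp$, each with probability $1/d$.

A pair of letters is equal, orthogonal, or *unbiased*, meaning $\operatorname{Tr}\Pi_x\Pi_y=1/2$. The pair $(X,Y)$ is unbiased with probability $p=8/(3d^2)$. The average state is $I/d$, so
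$$\Pr\{(X,Y)\text{ is orthogonal}\}+p/2=1-1/d .\tag{9}$$

For equal and orthogonal pairs, take $v_{xy}=0$ and $B_{xy}=\sqrt{\mathcal D(\Pi_x)}$. Then $L_{xy}=B_{yx}B_{xy}^{-1}$, and $f_{xy}$ equals $1$ and $e^{-\delta}$ respectively.

For an unbiased pair, define a unit vector $e_{xy}\perp a_x$ by $\Pi_ya_x=\frac12(a_x+e_{xy})$. Take $v_{xy}=v\,e_{xy}$, with a number $v>0$ chosen below. If $\Pi_y+\Pi_{\bar y}=I_{\mathcal S}$, then $e_{x\bar y}=-e_{xy}$. Hence $\sum_yP(y)v_{xy}=0$.

In the basis $(a_x,e_{xy})$ of $\mathcal S$ we have $\Pi_x=\frac12(I_{\mathcal S}+\sigma_3)$ and $\Pi_y=\frac12(I_{\mathcal S}+\sigma_1)$. Here the Pauli matrices $\vec\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are extended by zero on $\mathcal S^\perp$. We will define $B_{xy}$ by a fixed formula in $\Pi_x$ and $\Pi_y$. The entries $A_{00},A_{01},A_{11}$ of $A_{xy}(t)$ in this basis are then the same for all unbiased pairs. Writing $f(t)$ for the common value of $f_{xy}(t)$,
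$$f(t)=A_{00}-2v\operatorname{Re}A_{01}+v^2A_{11},\qquad j(t)=\frac{p\,v\operatorname{Im}A_{01}}{f(t)} .\tag{10}$$
By (9) and Proposition 1,
$$\Gamma-E_{\rm sep}(0^+)=\inf_t\Big\{p\Big(-\log f(t)-\frac\delta2\Big)-\beta-\frac{j(t)^2}{\beta-\gamma(t)}\Big\}.\tag{11}$$

**Proof of (a).** Here $p=2/3$ and $\delta=-\frac12\log(1-\lambda^2)$. Put
$$c=\frac{2\lambda^2}{4-\lambda^2}\in\Big(0,\frac8{21}\Big],\qquad \tau=\sqrt{c+c^2/2}<1,\qquad v=\frac c{2(1+c)} .$$
Then $\lambda\tau/\sqrt2=c$ and $1-\lambda^2=\frac{2-3c}{2+c}$.

For an unbiased pair let $B_{xy}=\big(I+\sqrt2\,\tau(\Pi_x-\Pi_y)\big)^{1/2}$. The operator $\sqrt2(\Pi_x-\Pi_y)$ squares to $I$. Hence, for every $t$,
$$L_{xy}=\frac{I-\sqrt2\,\tau(\Pi_x-\Pi_y)}{\sqrt{1-\tau^2}},\qquad A_{xy}=\frac1{\sqrt{1-\tau^2}}\begin{pmatrix}1-c&c\\c&1+c\end{pmatrix}.$$
By (10), $j=0$ and
$$f=\frac{1-7c^2/4}{(1+c)\sqrt{1-\tau^2}} .$$

To bound $\gamma$, let $a_x^\perp$ be a unit vector orthogonal to $a_x$. The ratio $\langle a_x^\perp|A_{xy}|a_x^\perp\rangle/f_{xy}$ equals $1$ for an equal pair, $\frac{1+\lambda^2}{1-\lambda^2}$ for an orthogonal pair, and $\varrho=\frac{(1+c)^2}{1-7c^2/4}$ for an unbiased pair. Given $X$, these cases have probabilities $\frac16,\frac16,\frac23$. Therefore
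$$\gamma=pv^2\max\Big\{\varrho,\ \frac23\varrho+\frac1{3(1-\lambda^2)}\Big\}.$$
We have $\varrho<1/(1-\lambda^2)$, because
$$(1+c)^2(2-3c)=2+c-4c^2-3c^3<(2+c)(1-7c^2/4).$$
So $\beta=pv^2/(1-\lambda^2)$ is admissible. With this choice, (11) equals $\frac23\big(G(c)-\Lambda(c)\big)$, where
$$G(c)=\log\frac{1-c^2}{1-7c^2/4}-\frac{c^2}4-\frac{c^4}4\cdot\frac{4+3c}{2+c-4c^2-3c^3},$$
$$\Lambda(c)=\log(1-c)-\frac12\log\Big(1-c-\frac{c^2}2\Big)+\frac14\log\frac{2+c}{2-3c}.$$

We first bound $G$. Its logarithmic term equals $\sum_{k\ge1}\frac{(7/4)^k-1}kc^{2k}$, which is at least $\frac34c^2+\frac{33}{32}c^4+\frac{93}{64}c^6$. On $[0,8/21]$ the polynomial $2+c-4c^2-3c^3$ is concave and exceeds $1.63$ at both endpoints. Also $4+3c<5.15$. Hence the last term subtracted in $G$ is at most $0.79c^4$, and
$$G(c)/c^2\ge\tfrac12+0.24c^2+1.45c^4 .$$

Next,
$$\Lambda(c)=\sum_{k\ge1}\frac{c^k}k\Big[\frac{s_k}2-1+\frac{3^k-(-1)^k}{2^{k+2}}\Big],\qquad s_1=1,\quad s_2=2,\quad s_k=s_{k-1}+\tfrac12s_{k-2}.$$
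The coefficient of $c$ is $0$, that of $c^2$ is $\frac14$, and all later coefficients are positive. Thus $\Lambda(c)/c^2$ is convex and equals $\frac14$ at $0$. Since $\Lambda(8/21)=\frac12\log\frac{845}{723}<0.078$, comparison with the chord gives
$$\Lambda(c)/c^2\le\tfrac14+0.76c .$$

Combining the two bounds,
$$\frac{G(c)-\Lambda(c)}{c^2}\ge\tfrac14-0.76c+0.24c^2+1.45c^4 .$$
The right-hand side has derivative below $-\frac14$ on $[0,8/21]$, and it exceeds $\frac1{40}$ at $c=8/21$. Since $c\ge\lambda^2/2$, we obtain
$$\Gamma-E_{\rm sep}(0^+)\ge\frac{c^2}{60}\ge\frac{\lambda^4}{240}.\qquad ∎$$

**Proof of (b).** Put $\epsilon=\kappa/\lambda$, $\varphi=1-\sqrt\lambda$ and $v=\kappa/2$. Note that $\epsilon<1$ and $\epsilon=O(\lambda)$. For an unbiased pair let
$$B_{xy}=I+\epsilon\big[\Pi_x-\Pi_y+\varphi(\Pi_x+\Pi_y-I_{\mathcal S})\big]=I+\epsilon\,\vec\nu\cdot\vec\sigma,\qquad \vec\nu=\tfrac12(\varphi-1,\,0,\,\varphi+1).$$
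Then $B_{yx}=B_{xy}-\epsilon\,\vec s\cdot\vec\sigma$, where $\vec s=(-1,0,1)$. We have $\vec s\cdot\vec\nu=1$ and $|\vec\nu|^2=(1+\varphi^2)/2$.

Split $\vec s$ into components $\vec s_\parallel=\vec\nu/|\vec\nu|^2$ and $\vec s_\perp=\vec s-\vec s_\parallel$. Their third coordinates are $1+g$ and $-g$, where
$$g=\frac{\varphi(1-\varphi)}{1+\varphi^2}=\Theta(\sqrt\lambda).$$
Conjugation by $B_{xy}^{\mathrm it}$ rotates Bloch vectors about $\vec\nu$ through some angle $\theta=\theta(t)$. With $b=1-\epsilon^2|\vec\nu|^2$, this gives $L_{xy}(t)=I-\epsilon H$, where
$$H=\frac{\vec s_\parallel\cdot\vec\sigma-\epsilon I_{\mathcal S}}{b}+\frac{\cos\theta\ \vec s_\perp\cdot\vec\sigma+\sin\theta\,|\vec s_\perp|\,\sigma_2}{\sqrt b}.$$

The restriction of $\mathcal D(\Pi_x)$ to $\mathcal S$ is $\frac\kappa{4\epsilon^2}(I_{\mathcal S}+\epsilon\sigma_3)^2$. Therefore
$$A_{00}=\operatorname{Tr}\mathcal D(\Pi_x)L_{xy}(t)=1-\kappa\Big[\frac{1-\epsilon^2}{2b}+\frac gb-\frac{g\cos\theta}{\sqrt b}\Big].$$
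Write $\zeta=1-\cos\theta$. All estimates below are uniform in $t$. Since $b\le1$ and $1-|\vec\nu|^2=O(\sqrt\lambda)$,
$$A_{00}\le1-\frac\kappa2-\kappa g\zeta+O(\lambda^{9/2}).$$
Also $A_{01}=-\lambda\epsilon H_{01}=-\kappa H_{01}$, so
$$\operatorname{Re}A_{01}=\kappa\big(1+O(\lambda^2)+O(\zeta)\big),\qquad(\operatorname{Im}A_{01})^2=O(\kappa^2\zeta).$$
For pairs of every kind, $A_{xy}(t)=I+O(\lambda)$.

Since $\kappa^2=o(\kappa g)$, (10) now gives, for small $\lambda$,
$$f(t)\le1-\frac\kappa2-\frac34\kappa^2-\frac12\kappa g\zeta+O(\lambda^{9/2}).$$
Consequently,
$$-\log f(t)\ge\frac\kappa2+\frac78\kappa^2+\frac12\kappa g\zeta-O(\lambda^{9/2}).$$
Moreover $\gamma(t)=pv^2(1+O(\lambda))$. So $\beta=pv^2(1+\sqrt\lambda)$ is admissible for small $\lambda$, and
$$\frac{j(t)^2}{\beta-\gamma(t)}=O(\lambda^{7/2})\,\zeta .$$
This is at most $\frac p2\kappa g\zeta$ for small $\lambda$, because $\kappa g=\Theta(\lambda^{5/2})$. Finally, $\delta/2=\kappa/2+\kappa^2/4+O(\lambda^6)$. Substituting in (11) and using (2),
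$$\Gamma-E_{\rm sep}(0^+)\ge p\kappa^2\Big(\frac78-\frac14-\frac14\Big)-O(\lambda^{9/2})=\frac{\kappa^2}{d^2}-O(\lambda^{9/2})=\frac{\lambda^4}{16}-O(\lambda^{9/2}).\qquad ∎$$

### C. Proof of Theorem 3

We prove (8) for all input states, with $\xi=C_d\lambda^4$. For small $\lambda$, every output is a mixture of product states indexed by a classical measurement record. From the records of two codewords we build one auxiliary output, and we compare it with both true outputs.

**A measurement record.** Fix a measurement $\{F_z\}$ on $\mathbb C^d$ whose $d^2$ elements form a basis of the Hermitian matrices. To obtain one, take a basis of positive definite matrices and conjugate it by the inverse square root of its sum. Let $\{G_z\}$ be the dual basis. Then $\operatorname{Tr}G_z=1$, and every $n$-site state satisfies
$$\rho=\sum_{z_1,\dots,z_n}\operatorname{Tr}\Big[\rho\bigotimes_iF_{z_i}\Big]\ \bigotimes_iG_{z_i}.\tag{12}$$
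Let $\mathcal K$ be the set of Hermitian matrices with unit trace and operator norm at most $2\max_z\|G_z\|+1$. Choose $\lambda_d>0$ so that $\mathcal D(G)\ge I/(2d)$ for all $G\in\mathcal K$ and all $\lambda\le\lambda_d$. Below, $D(\cdot\|\cdot)$ is the quantum relative entropy.

**Lemma 3.** *There is a constant $C_d$ such that, for $\lambda\le\lambda_d$, all states $r,r'$ on $\mathbb C^d$ and $V=(r'-r)/2$,*
$$\sum_z\operatorname{Tr}(rF_z)\,D\big(\mathcal D(G_z+V)\,\big\|\,\mathcal D(G_z)\big)\le\delta\,(1-\operatorname{Tr}rr')+C_d\lambda^4 .$$

*Proof.* For bounded traceless Hermitian $U$ and $V$, Taylor expansion gives
$$D\Big(\frac Id+\lambda(U+V)\,\Big\|\,\frac Id+\lambda U\Big)=\frac{d\lambda^2}2\operatorname{Tr}V^2-\frac{d^2\lambda^3}6\operatorname{Tr}(3UV^2+V^3)+O(\lambda^4).\tag{13}$$
The explicit terms are affine in $U$, and $\sum_z\operatorname{Tr}(rF_z)G_z=r$. So the sum in the lemma equals
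$$D\big(\mathcal D(\tfrac{r+r'}2)\,\big\|\,\mathcal D(r)\big)+O(\lambda^4).\tag{14}$$

Suppose that $r,r'$ are pure, and let $s=1-\operatorname{Tr}rr'$. Then $\operatorname{Tr}V^3=0$, and $V^2$ is $s/4$ times a rank-two projector whose range contains both states. By (13) with $U=r-I/d$, and by (2), the divergence in (14) equals
$$s\Big[\frac d4\lambda^2-\frac{d(d-2)}8\lambda^3\Big]+O(\lambda^4)=\delta s+O(\lambda^4).$$
For mixed $r,r'$, decompose each into pure states independently and use the joint convexity of $D$. ∎

We also need the Lieb–Thirring inequality [19], which states that $\operatorname{Tr}(B^{1/2}AB^{1/2})^\alpha\le\operatorname{Tr}A^\alpha B^\alpha$ for $A,B\ge0$ and $\alpha\ge1$. The following consequence for Schatten norms is due to King [20].

**Lemma 4.** *If $A_k,B_k\ge0$ and $\alpha\ge1$, then $\|\sum_kA_k\otimes B_k\|_\alpha\le\|\sum_kA_k\|_\alpha\max_k\|B_k\|_\alpha$.*

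*Proof.* Put $R=\sum_k|k\rangle\otimes A_k^{1/2}$ and $B=\sum_k|k\rangle\langle k|\otimes I\otimes B_k$. Then $\sum_kA_k\otimes B_k=(R\otimes I)^\dagger B(R\otimes I)$. By the Lieb–Thirring inequality, the trace of its $\alpha$-th power is at most
$$\sum_k\operatorname{Tr}\big[\langle k|(RR^\dagger)^\alpha|k\rangle\big]\operatorname{Tr}B_k^\alpha\le\operatorname{Tr}(R^\dagger R)^\alpha\,\max_k\operatorname{Tr}B_k^\alpha .$$
Since $R^\dagger R=\sum_kA_k$, the lemma follows. ∎

**The auxiliary output.** Fix $\lambda\le\lambda_d$ and arbitrary inputs $\rho,\rho'$, with outputs $\omega,\omega'$. Let $Z^n$ and $Z'^n$ be independent records, obtained by measuring $\{F_z\}$ on every site of $\rho$ and of $\rho'$. Put $W_i=\mathcal D(G_{Z_i})$ and $W=\bigotimes_iW_i$. By (12), $\omega=\mathbb EW$.

Define
$$r_i=\mathbb E[G_{Z_i}\mid Z^{i-1}],\qquad r_i'=\mathbb E[G_{Z'_i}\mid Z'^{\,i-1}].$$
The matrix $r_i$ is the state of site $i$ given the earlier outcomes. In particular it is a density matrix, and $\mathbb Er_i=\rho^{(i)}$. The same holds for $r'_i$. Now define the states
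$$\tau_i=\mathcal D\Big(G_{Z_i}+G_{Z'_i}-\frac{r_i+r'_i}2\Big),\qquad \bar\tau_i=\mathbb E[\tau_i\mid Z^n,Z'^{\,i-1}]=\mathcal D\Big(G_{Z_i}+\frac{r'_i-r_i}2\Big).$$
Note that $\tau_i$ is symmetric in the two codewords.

For $\alpha>1$ and $q=1-1/\alpha$, the sandwiched Rényi divergence [21], [22] is
$$D_\alpha(\tau\|W)=\tfrac1q\log\|W^{-q/2}\tau W^{-q/2}\|_\alpha .$$
It decreases to $D$ as $\alpha\downarrow1$. Fix $\eta\in(0,1)$. By Dini's theorem, we can choose $\alpha>1$ such that $D_\alpha\le D+\eta$ on the compact set $\mathcal D(\mathcal K)\times\mathcal D(\mathcal K)$.

Let $c_i=D_\alpha(\bar\tau_i\|W_i)$, and define $c'_i$ by exchanging the two codewords. These are bounded functions of $(Z^i,Z'^{\,i})$. By Lemma 3,
$$\mathbb E[c_i\mid Z^{i-1},Z'^{\,i-1}]\le\delta(1-\operatorname{Tr}r_ir'_i)+C_d\lambda^4+\eta ,$$
and the same bound holds for $c'_i$.

By independence, $\sum_i(1-\operatorname{Tr}r_ir'_i)$ has mean $\Delta=\Delta(\rho,\rho')\le n$. By Markov's inequality, it is at most $\Delta+\eta n$ with probability at least $\eta/(1+\eta)$. The martingale $\sum_i(c_i-\mathbb E[c_i\mid Z^{i-1},Z'^{\,i-1}])$ has variance $O(n)$, so it exceeds $\eta n$ with vanishing probability. The same is true for $c_i'$. Hence, for all $n$ beyond a threshold that does not depend on $\rho,\rho'$, the event
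$$\mathcal G=\Big\{\sum_ic_i\le K_n,\ \sum_ic'_i\le K_n\Big\},\qquad K_n=\delta\Delta+n\big(C_d\lambda^4+(\delta+2)\eta\big),$$
has probability at least $\eta/2$. The auxiliary output is
$$\tau=\mathbb E\Big[\mathbf 1_{\mathcal G}\bigotimes_i\tau_i\Big],\qquad \operatorname{Tr}\tau\ge\eta/2 .$$

**The change of measure.** We claim that, for $0\le T\le I$,
$$\operatorname{Tr}\tau T\le\big(e^{K_n}\operatorname{Tr}\omega T\big)^q .\tag{15}$$
The proof proceeds one site at a time, as in [22], [23]. Condition on $Z^n$, so that $c_i$ becomes a function of $Z'^{\,i-1}$. Define
$$J_k=\mathbb E\Big[\bigotimes_{i\le k}e^{-qc_i}\,W_i^{-q/2}\tau_iW_i^{-q/2}\ \Big|\ Z^n\Big].$$
Given $Z'^{\,k-1}$, the first $k-1$ factors are fixed. The conditional mean of the last factor is $e^{-qc_k}W_k^{-q/2}\bar\tau_kW_k^{-q/2}$, whose $\alpha$-norm is $1$. Lemma 4 gives $\|J_k\|_\alpha\le\|J_{k-1}\|_\alpha$, and hence $\|J_n\|_\alpha\le1$.

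Since $\mathbf 1_{\mathcal G}\le e^{qK_n}\prod_ie^{-qc_i}$, Hölder's inequality and then the Lieb–Thirring inequality give
$$\mathbb E\Big[\mathbf 1_{\mathcal G}\operatorname{Tr}\Big(T\bigotimes_i\tau_i\Big)\Big|\,Z^n\Big]\le e^{qK_n}\operatorname{Tr}\big[J_nW^{q/2}TW^{q/2}\big]\le e^{qK_n}\big\|W^{q/2}TW^{q/2}\big\|_{1/q}\le e^{qK_n}(\operatorname{Tr}WT)^q .$$
The last step also uses $T^{1/q}\le T$. Averaging over $Z^n$ and using the concavity of $x\mapsto x^q$ proves (15).

By symmetry, (15) also holds with $\omega'$ in place of $\omega$. Let $T$ attain $\varepsilon(\omega,\omega')$. Applying the first inequality to $T$ and the second to $I-T$ gives
$$\frac\eta2\le\operatorname{Tr}\tau\le2\big(e^{K_n}\varepsilon(\omega,\omega')\big)^q .$$
Thus $-\log\varepsilon(\omega,\omega')\le K_n+q^{-1}\log(4/\eta)$. Since $\eta$ is arbitrary, (8) holds for all input states with $\xi=C_d\lambda^4$. Lemma 2 and Proposition 1 complete the proof. ∎
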